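\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\frob}{\mathrm{frob}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Spec}{\mathrm{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA*}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}


\begin{document}
\title{Geometric Kummer theory, by a product of preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorem A of De Clercq and Florence extends Kummer theory, for a cyclotomic
pair, from roots of unity to equivariant line bundles in Witt vectors. We give
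a short proof of this theorem, in every degree and depth, and over every base.
Its difficult step is to factor a power of frobenius through a permutation
module. We do this with one formula: send a vector to the product of all its
preimages in a permutation module. The only thing to check is additivity, which
follows by counting the roots of a polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $p$ be a prime, and let $G$ be the absolute Galois group of a field of
characteristic different from $p$. By Kummer theory, the arrow
\[H^1(H,\mu_{p^2})\longrightarrow H^1(H,\mu_p)\]
is onto for all open subgroups $H\subset G$. In \cite{DCF1}, De Clercq and
Florence take this property as an axiom. They impose it on an arbitrary
profinite group $G$, acting on a free $\Z/p^2$-module of rank one
$\Z/p^2(1)$, and call the result a \emph{$(1,1)$-cyclotomic pair}. Their main
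theorem says that the property then spreads to far more general coefficients.

\begin{thmA*}[A special case; the whole theorem is in \S\ref{secstatement}]
Let $(G,\Z/p^2(1))$ be a $(1,1)$-cyclotomic pair. For every perfect
$\F_p$-algebra $A$ on which $G$ acts with open kernel, the arrow
\[H^1(G,\W_2(A)(1))\longrightarrow H^1(G,A(1))\]
is onto.
\end{thmA*}

The purpose of this article is to give a simpler proof of the whole theorem.

\subsection{Earlier approaches.}
By Shapiro's Lemma, the axiom lifts classes with values in a permutation
module. The problem is thus to factor a power of frobenius through such a
module. We know of two ways to do so, both due to De Clercq and Florence.

The first is \cite[Lemma 9.4 and Theorem 9.5]{DCF1}, on which their proof of
Theorem A is based. It deals with algebras of finite type, by induction on the
Krull dimension. It uses finiteness over the ring of invariants, the normal
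basis theorem at the generic points, and the splitting of an extension
attached to a non-zero-divisor.

The second is the \emph{transfer}, introduced in \cite{DCFOr} and proposed as
a shortcut in \cite[\S10]{DCF1}. It is the closest to the present work. It
writes a power of frobenius, on a finite vector space, as a sum indexed by
subspaces. This takes a summation of Chevalley--Warning type, a proof that
iterated transfers do not depend on a flag, and an induction on the codimension
\cite[Lemmas 10.3 and 10.5, Theorem 10.7]{DCF1}.

\subsection{The route taken here.}
A cocycle takes its values in a finite $G$-stable subset $Y\subset A$. Let $V$
be the $\F_p$-span of $Y$, and consider the evaluation map
\[\pi:\F_p[T_y,\ y\in Y]\longrightarrow A,\qquad T_y\longmapsto y.\]
Its source is a permutation module, because $G$ permutes the monomials. Every
$v\in V$ is the image of the same number $q=p^m$ of linear forms. There may be
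no equivariant way to choose one of them, so we multiply them all:
\[\sigma(v):=\prod_{\ell\ \mathrm{linear},\ \pi(\ell)=v}\ell.\]
Plainly $\sigma$ is equivariant, and $\pi(\sigma(v))=v^q$. It is also
\emph{additive}, and this is the entire factorization (Lemma \ref{key}). It
needs no induction, no summation identity and no structure theory of rings.

Additivity is a classical property of polynomials whose roots form a group;
see \cite{Ore}, and \cite[\S1.2]{Goss} for the argument repeated below. Such
polynomials also underlie the transfer, where they are attached to the
subspaces of $V$ or of its dual. Multiplying preimages, in order to lift a
power, is familiar from the norm in invariant theory. What we contribute is to
use a single additive polynomial, attached to the space of linear
\emph{relations} among the elements of $Y$.

The remaining steps are formal, and their ideas come from
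\cite[\S7 and \S11]{DCF1}: Shapiro's Lemma combined with Teichm\"uller
representatives, d\'evissage on the length, and comparison of extensions with
cocycles. We carry them out in \S\ref{secgroup} and \S\ref{secgeneral},
directly for all degrees, bases and line bundles. No result of \cite{DCF1} is
used.

\section{Recollections on line bundles in Witt vectors.}

\subsection{Conventions.}
Throughout, $G$ is a profinite group, and rings are commutative. An action of
$G$ is \emph{naive} if its kernel is open. A \emph{$(G,\F_p)$-scheme} is a
quasi-compact and quasi-separated $\F_p$-scheme $S$ with a naive action, whose
$G$-stable affine opens form a cover. A \emph{$G$-line bundle} on $S$ is a line
bundle $L$ with a naive semilinear action. We write $L^i$ for $L^{\otimes i}$.
The $m$-th frobenius pullback of $L$ is $L^{(m)}=L^{p^m}$. Group cohomology is
computed with continuous cochains.

\subsection{The Teichm\"uller lift.}
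For Witt vectors, see \cite[II, \S6]{SeCL}. We describe in coordinates the lift
$\W_s(L)$ of \cite{DCFL}, for $s\in\N^*\cup\{\infty\}$. As a sheaf of sets with
an action of $G$,
\[\W_s(L):=\prod_{0\leq i<s}L^{p^i}.\]
A local basis $t$ of $L$ identifies $\W_s(\OO_S)$ with $\W_s(L)$, by
$(a_i)\mapsto(a_it^{p^i})$. Since
\[(u,0,0,\ldots)\cdot(a_0,a_1,a_2,\ldots)=(ua_0,u^pa_1,u^{p^2}a_2,\ldots),\]
replacing $t$ by $ut$ multiplies this identification by $(u,0,0,\ldots)$. Hence
$\W_s(L)$ is a $\W_s(\OO_S)$-module, locally free of rank one. Set
\[M_s(L):=H^0(S,\W_s(L))=\prod_{0\leq i<s}H^0(S,L^{p^i}).\]
This is a module over $\Z/p^s$, where $\Z/p^\infty:=\Z_p$. It is discrete for
finite $s$, and has the product topology for $s=\infty$. There are
$G$-equivariant maps
\[
\begin{array}{rll}
\rho_r:&M_s(L)\longrightarrow M_r(L),&(x_i)_{i<s}\longmapsto(x_i)_{i<r}\quad(r\leq s),\\[2pt]
\frob:&M_s(L)\longrightarrow M_s(L^p),&(x_i)\longmapsto(x_i^p),\\[2pt]
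\Ver:&M_s(L^p)\longrightarrow M_{s+1}(L),&(x_0,x_1,\ldots)\longmapsto(0,x_0,x_1,\ldots),\\[2pt]
\tau:&M_1(L)\longrightarrow M_s(L),&x\longmapsto(x,0,0,\ldots).
\end{array}
\]
In local bases, they are the usual operations on Witt vectors. So the first
three are $\Z_p$-linear, and satisfy
\[\rho_r\circ\frob=\frob\circ\rho_r,\qquad
\Ver\circ\frob=\frob\circ\Ver,\qquad
\rho_{r+1}\circ\Ver=\Ver\circ\rho_r.\]
For $2\leq r<\infty$, one reads on coordinates the exact sequence
\begin{equation}\label{devissage}
0\longrightarrow M_{r-1}(L^p)\xrightarrow{\ \Ver\ }M_r(L)
\xrightarrow{\ \rho_1\ }M_1(L)\longrightarrow0.
\end{equation}

\begin{rem}\label{invertible}
If $S=\Spec(A)$, then $M_s(L)$ is an invertible $\W_s(A)$-module lifting
$M_1(L)$. This is clear for finite $s$. To include $s=\infty$, consider the
multiplication
\[\mu:M_s(L)\otimes_{\W_s(A)}M_s(L^{-1})\longrightarrow\W_s(A).\]
For $v,w\in M_s(L)$ and $v',w'\in M_s(L^{-1})$, the identities $(ww')v=(vw')w$
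and $(vw')v'=(vv')w'$ hold in local bases. They give
$\mu(\xi)\eta=\mu(\eta)\xi$ for all tensors $\xi,\eta$. Choose sections $x_i$ of
$L$ and $y_i$ of $L^{-1}$ with $\sum x_iy_i=1$, and take
$\eta=\sum\tau(x_i)\otimes\tau(y_i)$. Then $\mu(\eta)$ reduces to $1\in A$, so
it is a unit, and $\mu$ is bijective. Lastly,
$M_s(L)\otimes_{\W_s(A)}A\to M_1(L)$ is a surjection of invertible modules,
hence an isomorphism.
\end{rem}

\subsection{$(G,S)$-cohomology.}
Let $s$ be finite. A \emph{$(G,\W_s)$-module} is a quasi-coherent
$\W_s(\OO_S)$-module with a naive semilinear action. For such a module
$\mathcal M$, and for $n\geq1$, one denotes by $H^n((G,S),\mathcal M)$ the group
of Yoneda classes of exact sequences of $(G,\W_s)$-modules
\[\E:\ 0\longrightarrow\mathcal M\longrightarrow E_1\longrightarrow\cdots
\longrightarrow E_n\longrightarrow\W_s(\OO_S)\longrightarrow0.\]
One calls $\E$ \emph{strongly geometrically trivial} (sgt) if each of the $n$
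short exact sequences composing it splits, once the action of $G$ is forgotten.
The classes of sgt extensions make up $H^n_{sgt}((G,S),\mathcal M)$.

An sgt extension stays exact, and sgt, under extension of scalars. Its
\emph{reduction} and its \emph{frobenius pullback} are obtained in this way,
along $\W_s(\OO_S)\to\W_r(\OO_S)$ and along the frobenius of $\W_s(\OO_S)$.
These operations turn $\W_s(L)$ into $\W_r(L)$ and $\W_s(L^p)$ respectively.
On global sections, they induce $\rho_r$ and $\frob$.

\section{Cyclotomic pairs, and statement of Theorem A.}\label{secstatement}

Fix $n\geq1$ and $e\in\N^*\cup\{\infty\}$. Let $\Z/p^{1+e}(1)$ be the module
$\Z/p^{1+e}$, on which $G$ acts by a continuous character $\chi$. If $G$ acts
on a $\Z/p^{1+e}$-module $M$, and $j\in\Z$, then $M(j)$ denotes $M$ with the
action multiplied by $\chi^j$. Equivariant linear maps remain equivariant after
this twist, and keep their names.

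\begin{defi}[{\cite[\S6]{DCF1}}]
The pair $(G,\Z/p^{1+e}(1))$ is $(n,e)$-cyclotomic when
\[H^n(H,\Z/p^{1+e}(n))\longrightarrow H^n(H,\F_p(n))\]
is onto for all open subgroups $H\subset G$.
\end{defi}

\begin{defi}[{\cite[\S6]{DCF1}}]\label{defsmooth}
Consider triples $(A,L_1,c)$, where $A$ is a perfect $\F_p$-algebra with a naive
action of $G$, $L_1$ is an invertible $A$-module with a naive semilinear action,
and $c\in H^n(G,L_1)$. The group $G$ is $(n,e)$-smooth when, for each triple,
$c$ comes from $H^n(G,L_{1+e})$ for some equivariant lift $L_{1+e}$ of $L_1$ to
an invertible $\W_{1+e}(A)$-module.
\end{defi}

\begin{thmA*}[{\cite[\S8]{DCF1}}]
Suppose that $(G,\Z/p^{1+e}(1))$ is $(n,e)$-cyclotomic. Let $L$ be a $G$-line
bundle on a $(G,\F_p)$-scheme $S$, and let $r$ be an integer with
$1\leq r\leq e$.
\begin{enumerate}
\item For each $c_r\in H^n_{sgt}((G,S),\W_r(L)(n))$, there is $m\geq0$ such that
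the frobenius pullback $c_r^{(m)}$ lies in the image of
\[H^n_{sgt}((G,S),\W_{1+e}(L^{(m)})(n))\longrightarrow
H^n_{sgt}((G,S),\W_r(L^{(m)})(n)).\]
\item If $S$ is affine and perfect, then
\[H^n((G,S),\W_{1+e}(L)(n))\longrightarrow H^n((G,S),\W_r(L)(n))\]
is surjective.
\item The group $G$ is $(n,e)$-smooth.
\end{enumerate}
\end{thmA*}

\begin{rem}\label{infinite}
When $e=\infty$, the action on $\Z_p(1)$ need not be naive, and a lift to
$\W_\infty$ is understood as a compatible system of lifts of finite length.
By this we mean sgt extensions $\E_s$ over $\W_s$, for $r\leq s<\infty$, with
morphisms of extensions from the reduction of $\E_{s+1}$ to $\E_s$. The integer
$m$ is the same for all $s$. As in \cite[Proposition 11.2]{DCF1}, the system
will come from one continuous cocycle, with values in $M_\infty(L^{(m)})(n)$.
\end{rem}

\section{Factorizing frobenius, by a product of preimages.}

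Let $G$ act on an $\F_p$-algebra $A$. Let $Y\subset A$ be a finite $G$-stable
subset, with $\F_p$-span $V$. Let $G$ act on $P:=\F_p[T_y,\ y\in Y]$ by
$gT_y=T_{gy}$, and let $\pi:P\to A$ be the equivariant ring homomorphism
$T_y\mapsto y$. Write $P_d$ for the homogeneous part of degree $d$ of $P$.

\begin{lem}\label{key}
Put $m:=|Y|-\dim V$ and $q:=p^m$. The map
\[\sigma:V\longrightarrow P_q,\qquad
v\longmapsto\prod_{\ell\in P_1,\ \pi(\ell)=v}\ell\]
is additive and $G$-equivariant, and $\pi(\sigma(v))=v^q$ for all $v\in V$.
\end{lem}

\begin{proof}
The kernel $U$ of the surjection $\pi:P_1\to V$ has $q$ elements, and so does
each fiber. Hence $\sigma(v)\in P_q$ and $\pi(\sigma(v))=v^q$. An element
$g\in G$ carries the fiber of $v$ onto that of $gv$, so $\sigma$ is equivariant.

Put $f(Z):=\prod_{u\in U}(Z+u)\in P[Z]$, so that $\sigma(\pi(\ell))=f(\ell)$ for
$\ell\in P_1$. The polynomial
\[f(Z+\ell)-f(Z)-f(\ell)\]
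has degree $<q$ in $Z$. It vanishes at the $q$ elements $u\in U$, because
$f(u+\ell)=f(\ell)$ and $f(u)=0$. As $P$ is a domain, it is zero. Thus $\sigma$
is additive.
\end{proof}

\begin{ex}
Take $p=2$, and let $Y=\{a,b,c\}$ consist of the nonzero vectors of a plane. The
preimages of $a$ are $T_a$ and $T_b+T_c$, whence $\sigma(a)=T_a(T_b+T_c)$.
Additivity is the identity
\[T_a(T_b+T_c)+T_b(T_a+T_c)=T_c(T_a+T_b).\]
\end{ex}

\begin{rem}
The two earlier methods carry extra information on $m$. Theorem 9.5 of
\cite{DCF1} gives one exponent for a whole algebra of finite type, and the
transfer gives the exponent $\dim V-1$. Neither refinement is part of Theorem A,
or is needed to prove it.
\end{rem}

\section{Proof of Theorem A, for group cohomology.}\label{secgroup}

From now on, the hypotheses of Theorem A are in force.

\begin{prop}\label{main}
For each $c\in H^n(G,M_r(L)(n))$, there is $m\geq0$ such that $\frob^m(c)$ lies
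in the image of
\[\rho_r:H^n(G,M_{1+e}(L^{p^m})(n))\longrightarrow H^n(G,M_r(L^{p^m})(n)).\]
\end{prop}

\begin{proof}
Call a class \emph{good} if it has this property. We argue by induction on $r$,
for all $L$ at once.

Let $r=1$. A cocycle representing $c$ has finitely many values. They lie in a
finite $G$-stable subset $Y\subset H^0(S,L)$, so that $c$ comes from a class
$b\in H^n(G,V(n))$, where $V$ is the span of $Y$. Apply Lemma \ref{key} in the
algebra $A:=\bigoplus_{i\geq0}H^0(S,L^i)$. We have $P_q=\F_p^X$, where $X$ is the
finite $G$-set of monomials of degree $q$. Consider the commutative diagram of
continuous $G$-modules
\[\xymatrix{
&(\Z/p^{1+e})^X\ar[r]^-{\tilde\pi}\ar[d]&M_{1+e}(L^q)\ar[d]^{\rho_1}\\
V\ar[r]^-\sigma&\F_p^X\ar[r]^-\pi&M_1(L^q),}\]
in which $\tilde\pi$ is the linear map sending the basis vector $x\in X$ to
$\tau(\pi(x))$. Twist it by $(n)$, and apply $H^n(G,\cdot)$. By Shapiro's Lemma
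\cite[I, \S2.5]{SeCG},\footnote{For $e=\infty$, take the inverse limit of
Shapiro's quasi-isomorphisms modulo $p^s$. It is again a quasi-isomorphism,
since the transition maps on cochains are surjective.}
the left vertical arrow becomes the direct sum of the arrows
\[H^n(G_x,\Z/p^{1+e}(n))\longrightarrow H^n(G_x,\F_p(n)),\]
with one stabilizer $G_x$ for each orbit in $X$. These are onto, because the
pair is cyclotomic. So $\sigma(b)$ lifts, and therefore so does
$\pi(\sigma(b))=\frob^m(c)$.

Let $r\geq2$. Since $\frob$ commutes with reduction, good classes form a
subgroup, and we are free to replace $(L,c)$ by $(L^p,\frob(c))$. By the first
case, we may thus assume that $\rho_1(c)=\rho_1(\tilde c)$, for some
$\tilde c\in H^n(G,M_{1+e}(L)(n))$. By \eqref{devissage},
\[c=\rho_r(\tilde c)+\Ver(c'),\qquad\text{with }c'\in H^n(G,M_{r-1}(L^p)(n)).\]
The first term is good. By induction, some $\frob^m(c')$ has a lift $\tilde c'$
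of length $1+e$. Then $\Ver(\rho_e(\tilde c'))$ lifts $\frob^m(\Ver(c'))$, so
the second term is good too.
\end{proof}

\section{Proof of Theorem A, in general.}\label{secgeneral}

\subsection{From cocycles to extensions.}
It remains to translate Proposition \ref{main} into the language of extensions.
The next lemma is standard homological algebra; compare
\cite[Lemma 7.4 and Proposition 7.5]{DCF1}.

\begin{lem}\label{compare}
Let $\mathcal M$ be a $(G,\W_s)$-module, with $s$ finite. There is a map
\[\gamma:H^n(G,H^0(S,\mathcal M))\longrightarrow H^n((G,S),\mathcal M),\]
with image $H^n_{sgt}((G,S),\mathcal M)$, which commutes with reduction and with
frobenius pullback. If $S$ is affine, $\gamma$ is onto.
\end{lem}

\begin{proof}
Write $\OO:=\W_s(\OO_S)$. Let $\Gamma=G/N$, where $N$ is an open normal subgroup
acting trivially on $S$ and on $\mathcal M$. Truncate the standard resolution
into an exact sequence
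\[\mathcal B:\ 0\longrightarrow K\longrightarrow\Z[\Gamma^n]\longrightarrow
\cdots\longrightarrow\Z[\Gamma]\longrightarrow\Z\longrightarrow0.\]
It is split over $\Z$, by the homotopy
$(g_0,\ldots,g_i)\mapsto(1,g_0,\ldots,g_i)$. An $n$-cocycle of $\Gamma$ is the
same as an equivariant homomorphism $z:K\to H^0(S,\mathcal M)$. Let $\E(z)$ be
the pushforward of $\mathcal B\otimes_\Z\OO$ along the induced map
$K\otimes_\Z\OO\to\mathcal M$. It is an sgt extension, whose formation commutes
with extension of scalars.

A coboundary is the restriction to $K$ of an equivariant homomorphism on
$\Z[\Gamma^n]$, so adding one to $z$ does not change $\E(z)$ up to isomorphism.
Shrinking $N$ replaces $\E(z)$ by an extension that maps to it. Hence
$\gamma([z]):=[\E(z)]$ is well defined, is sgt, and commutes with reduction and
frobenius pullback.

Conversely, let $\E$ be an $n$-extension of $\OO$ by $\mathcal M$. Assume that
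$\E$ is sgt, or that $S$ is affine. In either case, the sequence $H^0(S,\E)$ is
exact. Choose $N$ acting trivially on all terms of $\E$. The modules
$\Z[\Gamma^i]$, $i\geq1$, are free over $\Z[\Gamma]$, so the unit
$\Z\to H^0(S,\OO)$ extends to an equivariant morphism of complexes
$\mathcal B\to H^0(S,\E)$. Let $z$ be its component on $K$. The resulting
morphism $\mathcal B\otimes_\Z\OO\to\E$ factors through a morphism of extensions
$\E(z)\to\E$. Thus $[\E]=\gamma([z])$.
\end{proof}

\subsection{End of the proof.}
(1) By Lemma \ref{compare}, $c_r=\gamma(c)$ for some $c\in H^n(G,M_r(L)(n))$.
Proposition \ref{main} provides $m$, and a lift $\tilde c$ of $\frob^m(c)$. If
$e$ is finite, $\gamma(\tilde c)$ is an sgt class lifting
$\gamma(\frob^m(c))=c_r^{(m)}$.

If $e=\infty$, represent $\tilde c$ by a continuous cocycle $z$. Each reduction
$\rho_s(z)$ is defined on a finite quotient $G/N_s$ as above, and we may take
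$N_{s+1}\subset N_s$. Put $\E_s:=\E(\rho_s(z))$. The projections
$G/N_{s+1}\to G/N_s$ make $(\E_s)$ a compatible system in the sense of Remark
\ref{infinite}, and $[\E_r]=c_r^{(m)}$. [They also respect the splittings, so
that $\varprojlim\E_s$ is an equivariant, geometrically split extension of
$\W_\infty(\OO_S)$ by $\W_\infty(L^{(m)})(n)$.]

(2) Since $S$ is perfect, $\frob^m:M_s(L)\to M_s(L^{p^m})$ is bijective on each
coordinate. It is therefore an isomorphism of topological $G$-modules, for every
$s$, and it commutes with reduction. So Proposition \ref{main} holds with $m=0$.
Since $S$ is affine, $\gamma$ is onto. The argument of (1) now applies to every
class, with $m=0$.

(3) Let $(A,L_1,c)$ be as in Definition \ref{defsmooth}. Take $S:=\Spec(A)$, and
let $L$ be the $G$-line bundle given by $L_1(-n)$, so that $M_1(L)(n)=L_1$. By
Remark \ref{invertible},
\[L_{1+e}:=M_{1+e}(L)(n)\]
is an invertible $\W_{1+e}(A)$-module lifting $L_1$. By Proposition \ref{main},
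with $r=1$ and $m=0$ as in (2), the class $c$ comes from $H^n(G,L_{1+e})$.
Theorem A is proved. \qed

\end{document}
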